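# A near-linear grid theorem for strong immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel, Jacobs, Knappe and Wollan proved that a graph with no strong immersion of the wall $W_\ell$ has a tree-cut decomposition of adhesion at most $\alpha(\ell)$ whose torsos have almost $\alpha(\ell)$-thin 3-centres. Their bound is superexponential in $\ell$. We prove that every graph has such a decomposition with parameter near-linear in the largest treewidth of a graph strongly immersed in it. This is optimal up to a polylogarithmic factor. Consequently $\alpha(\ell)$ exceeds the bound in the grid minor theorem by at most a polylogarithmic factor. We prove the same for tree-cut width and weak immersions, and we find the optimal order of the converse bound.

## 1. Introduction

Graphs are finite and may have parallel edges. Loops are discarded whenever they arise. A *(weak) immersion* of $H$ in $G$ maps $V(H)$ injectively to *branch vertices* of $G$, and maps the edges of $H$ to edge-disjoint paths between the corresponding branch vertices. It is *strong* if no path has a branch vertex as an inner vertex. We then write $H\preceq G$.

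A *tree-cut decomposition* of $G$ is a tree whose nodes hold disjoint, possibly empty, sets covering $V(G)$. Each tree edge defines a cut of $G$, and the *adhesion* is the largest size of such a cut. The *torso* at a node $t$ arises by contracting, for each component of the tree minus $t$, the vertices it holds to one *peripheral* vertex. Its *3-centre* arises by repeatedly deleting peripheral vertices of degree at most 1 and suppressing those of degree 2.

A graph is *$a$-thin* if it has an enumeration $v_1,\dots,v_n$ in which at most $a$ edges *jump over* each $v_i$, that is, join $\{v_1,\dots,v_{i-1}\}$ to $\{v_{i+1},\dots,v_n\}$. It is *almost $a$-thin* if it becomes $a$-thin after deleting at most $a$ vertices, each with at most $a$ neighbours. We use the following parameters.

- $\alpha(G)$ is the least $a$ such that $G$ has a tree-cut decomposition of adhesion at most $a$ whose 3-centres are almost $a$-thin.
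- The *tree-cut width* $\operatorname{tcw}(G)$ is defined likewise, with 3-centres of at most $a$ vertices.
- $\tau(G)$ is the largest treewidth of a graph strongly immersed in $G$, and $\tau_w(G)$ is the same for weak immersions.

The wall $W_{r,L}$ arises from the $r\times 2L$ grid by deleting alternate vertical edges and then the vertices of degree 1. Put $W_\ell=W_{\ell,\ell}$. Let $w(\ell)$ be the least treewidth forcing a subdivision of $W_\ell$, and let $\alpha(\ell)=\sup\{\alpha(G):W_\ell\not\preceq G\}$. We write $\tilde O(x)$ for $O((x+2)\log^C(x+2))$ with $C$ absolute.

**Previous results.** Diestel, Jacobs, Knappe and Wollan [1] proved that $\alpha(\ell)$ is finite. Their bound multiplies $w(\ell)$ by a star–comb Ramsey number of order $\ell^{\Omega(\ell^2)}$. Conversely, they showed that $\alpha(G)\le a$ excludes $W_\ell$ for some $\ell=O(a^4)$. For weak immersions, Wollan [2] proved that excluding $W_\ell$ gives $\operatorname{tcw}(G)\le\ell^{O(1)}w(\ell)$. I know of no later improvement of these bounds.

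Chuzhoy and Tan [3] proved $w(\ell)=\tilde O(\ell^9)$, and a recent preprint of Hajiaghayi [4] gives $\tilde O(\ell^6)$. Robertson, Seymour and Thomas [5] proved $w(\ell)=\Omega(\ell^2\log\ell)$ and suggested that this is the true order.

**New results.**

**Theorem 1.** Every graph satisfies $\alpha(G)=\tilde O(\tau(G))$.

If $W_\ell\not\preceq G$, then $\tau(G)<w(\ell)$. This gives the following.

**Corollary 2.** $\alpha(\ell)=\tilde O(w(\ell))$. In particular $\alpha(\ell)=\tilde O(\ell^9)$ by [3], and $\alpha(\ell)=\tilde O(\ell^6)$ by [4].

**Theorem 3.** Every graph satisfies $\operatorname{tcw}(G)=\tilde O(\tau_w(G))$. Hence graphs with no weak immersion of $W_\ell$ have tree-cut width $\tilde O(w(\ell))$.

**Theorem 4.**

1. For every large $r$, some graph has $\tau(G)\le r$ and $\alpha(G)\ge r/4$.
2. $\alpha(\ell)=\Omega(\ell^2)$.
3. The largest $\ell$ such that $W_\ell\preceq G$ for some $G$ with $\alpha(G)\le a$ is $\Theta(a^2)$.

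Thus Theorem 1 is optimal up to logarithmic factors, and the exponent 4 in the converse of [1] improves to the optimal exponent 2. We do not determine the order of $\alpha(\ell)$ unconditionally. If the suggestion of [5] is correct, it is $\ell^2$ up to logarithmic factors.

The proof goes through an obstruction that we call a fan. Section 3 turns a fan into a strongly immersed graph of nearly the same treewidth. Sections 4 and 5 decompose graphs without large fans.

## 2. Preliminaries

Write $e(A,B)$ for the number of edges between $A$ and $B$, and $d(A)=e(A,V\setminus A)$. The graph $2G$ has every edge of $G$ doubled. A vertex set is *$k$-inseparable* if no cut with fewer than $k$ edges splits it. The one-vertex graph is $k$-edge-connected for every $k$.

For a multiset $W$ of vertices, let $W(A)$ count its members in $A$. Call $A$ *small* if $W(A)\le|W|/2$. We say $W$ is *$\gamma$-linked* if $d(A)\ge\gamma W(A)$ for every small $A$. This property passes to submultisets. By max-flow min-cut, if $W$ is $(1/c)$-linked for an integer $c$, then any two disjoint submultisets of equal size can be perfectly matched by paths using each edge at most $c$ times.

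We use these known results.

**(T1) Splitting off** [6]. If all degrees in $G$ are even and $Q\subseteq V(G)$, there is $G'\preceq G$ with branch set $Q$ that has even degrees, contains $G[Q]$, and preserves the edge-connectivity between any two vertices of $Q$.

**(T2)** [7, Theorem 2]. There is $c_0>0$ with the following property. Suppose each vertex of a set $Y$ is joined to a vertex $z\notin Y$ by three edge-disjoint paths. Suppose also that there are $m$ edge-disjoint $z$–$Y$ paths with no inner vertex in $Y$, at most three ending at each vertex. Then for each integer $2\le n\le c_0m$ there are an $n$-set $Y'\subseteq Y$ and $3n$ edge-disjoint $z$–$Y'$ paths, three ending at each vertex of $Y'$, with no inner vertex in $Y'$.

**(T3)** [8, Theorem 1.1]. A graph of treewidth at least $t$ has a subcubic topological minor with $O(t^4)$ vertices and treewidth $\Omega(t/\log^{O(1)}t)$.

**(T4) Cut-matching game** [9]. Let $W$ have even size at most $t$. In each round we bisect $W$, and an adversary supplies a perfect matching between the halves. Within $O(\log^2t)$ rounds we can force $W$ to be $\frac12$-linked in the union of the matchings.

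**(T5)** In a graph on $q\ge2$ vertices with positive edge weights and minimum cut $\lambda>0$, at most $q^{O(j)}$ cuts have weight at most $j\lambda$ [10]. The incidence vectors of the minimum cuts span a space of dimension at most $2q-3$ [11].

**(T6)** (See [12].) A graph of treewidth $t$ has a 1-linked set of $\Omega(t)$ vertices. For any vertex weights, it has a set of at most $t+1$ vertices whose deletion leaves components of at most half the total weight.

Suppose $W$ is $\gamma$-linked, each singleton in $A$ is small, and $G[A]$ has maximum degree at most $\Delta$. Deleting the edges at a separator from (T6) splits $A$ into small sets. Summing over these sets gives
$$\gamma W(A)\le d(A)+2\Delta(\operatorname{tw}(G[A])+1).\tag{1}$$

The next reduction is essentially that of [1, Section 4.1].

**Lemma 5.** Let $p\in\{\alpha,\operatorname{tcw},\operatorname{tw}\}$ and $a\ge3$. If $p(H)\le a$ for all 3-edge-connected $H\preceq G$, then $p(G)\le a$.

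*Proof.* Use induction. Let $(A,B)$ be a minimum cut, of size at most 2. Form $G^A$ by contracting $B$ and then deleting or suppressing the new vertex. Define $G^B$ likewise. If the cut is nonempty, both sides are connected, so in all cases $G^A,G^B\preceq G$.

For treewidth, join their decompositions through a bag containing the ends of the cut edges. For the other parameters, join the two nodes holding the ends of one cut edge, or any two nodes if the cut is empty. The old adhesion sets keep their sizes. Only the two joined torsos change. Each gains a peripheral vertex whose deletion or suppression restores the old torso. Since 3-centres do not depend on the order of the operations [2, Lemma 9], they are unchanged. ∎

A *fan* in $G$ is a subgraph $H$ with a set $Y$ of vertices of degree 1 in $H$ that is $\gamma$-linked in $H$, where $0<\gamma\le1$. Its *value* is $\gamma|Y|$. Let $f(G)$ be the largest value of a fan, or 0 if there is none. Two facts follow directly from the definition.

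**(F1)** If $H\preceq G$, then $f(H)\le f(G)$. Also $f(2G)\le2f(G)$.

**(F2)** If $Q$ is $k$-inseparable in $G-Y$ and each vertex of $Y$ has a neighbour in $Q$, then $f(G)\ge\min(k,|Y|)$.

For $0<\varepsilon\le1$, call $P\subseteq V(G)$ *$(\varepsilon,b)$-solid* if every bipartition $(P_1,P_2)$ of $P$ satisfies
$$e(P_1,P_2)\ge\varepsilon\min\{e(P_1,V\setminus P),\ e(P_2,V\setminus P),\ b\}.$$

**Lemma 6.** If $G'$ arises from $G$ by contracting disjoint $(\varepsilon,b)$-solid sets, then $f(G)\ge\varepsilon\min(f(G'),b)$.

*Proof.* Take a fan $(H',Y')$ with $\gamma|Y'|=\min(f(G'),b)$. Let $H\subseteq G$ consist of the edges of $H'$ and the edges inside those contracted sets that are not in $Y'$. Let $Y$ be the set of degree-one vertices of $H$ corresponding to $Y'$.

Suppose a small set $A$ has $d_H(A)<\varepsilon\gamma|Y\cap A|$. Then $d_H(A)<\varepsilon b$. So each solid set $P\notin Y'$ split by $A$ has a piece $P_1$ with $e(P_1,V\setminus P)\le e(P_1,P_2)/\varepsilon$. Move these pieces across the cut. This gives a cut of $H'$ of size at most $d_H(A)/\varepsilon$ that splits $Y'$ as $A$ splits $Y$, a contradiction. ∎

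## 3. Fans force treewidth

**Proposition 7.** If $G$ is 3-edge-connected, then $f(G)=\tilde O(\tau(G))$.

This follows from Lemmas 8 and 9. Call a set $Y$ in a graph $G_1$ a *claw set* if it is independent, its vertices have degree 3, and the multiset of the other ends of its $3|Y|$ edges is 1-linked in $G_1-Y$. These edges are its *legs*.

**Lemma 8.** Let $G$ be 3-edge-connected, and let $s=f(G)$ be large. Then some $G_1\preceq G$ with $s^{O(1)}$ vertices has a claw set of size at least $s/\log^{O(1)}s$.

*Proof.* Take a fan $(H,Y)$ of value $s=\gamma|Y|$, with $H$ edge-minimal subject to $Y$ being $\gamma$-linked.

**Step 1: a small core.** By (T6) applied to the line graph $L(H)$, we can delete at most $\operatorname{tw}(L(H))+1$ edges of $H$ so that each component contains at most half of $Y$. Summing the linkedness inequality over these components gives $\operatorname{tw}(L(H))+1\ge s/2$.

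By (T3), Lemma 5 and (T6), $L(H)$ contains a subdivision of a 3-edge-connected cubic graph $J$ with $O(s^4)$ vertices and a 1-linked set $W$ of size $\theta\ge s/\log^{O(1)}s$. Here we use that strong immersions in subcubic graphs are subdivisions.

Each edge of the subdivision joins two edges of $H$; choose a common end of these two. A vertex $u$ of $J$ is an edge of $H$ for which three choices were made. Let $\pi(u)$ be an end chosen at least twice. If the other end was also chosen, assign the edge $u$ to the subdivision path that chose it.

In this way the edges $uv$ of $J$ receive edge-disjoint, possibly trivial, $\pi(u)$–$\pi(v)$ paths in $H-Y$. We call this the *drawing* of $J$. Through $\pi$ we also regard $W$ as a multiset, which is 1-linked in every graph containing the drawing. "Small" now refers to $W$.

**Step 2: claws.** We claim that $H$ has at least $\theta/10$ edge-disjoint paths from $Y$ to distinct members of $W$.

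Suppose not. By max-flow min-cut, and since $Y$ consists of leaves, some small set $S\supseteq Y$ has $d_H(S)<\theta/10$. Choose such an $S$ with $d_H(S)$ minimum and then with $S$ maximal. We have $W(S)<\theta/10$. The members of $W$ are distinct edges of $H$, each incident with its image under $\pi$. Hence some edge $e$ has both ends outside $S$.

By the minimality of $H$, the edge $e$ crosses a cut $(A,A')$ with
$$d_H(A)-1<\gamma\min(|A\cap Y|,|A'\cap Y|)\le d_H(A\cap S).$$
So $d_H(A)\le d_H(A\cap S)$, and submodularity gives $d_H(A\cup S)\le d_H(S)$. The same holds for $A'$. Each of $W(A\cup S)$ and $W(A'\cup S)$ is therefore below $0.1\theta$ or above $0.9\theta$. Their sum is below $1.1\theta$, so one of the two sets is small. It properly contains $S$, a contradiction. This proves the claim.

Add to $G$ a vertex $z$ with one edge to each member of $W$, and apply (T2). We obtain $Y_1\subseteq Y$ of size $n$, with $n=\Omega(\theta)$ and $n\le\theta/20$, together with $3n$ edge-disjoint paths from $Y_1$ to distinct members of $W$. Three start at each vertex of $Y_1$, and none has an inner vertex in $Y_1$.

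Form $G^\circ$ from $G-Y_1$ by restoring the first edges of these paths, each with its own new leaf. Let $\Lambda$ be the set of these $3n$ leaves. In $G^\circ$ we have $|\Lambda\cap A|\le d(A)+W(A)$ for every $A$. Consequently:

(a) If $A$ is small, then $d(A)\ge|\Lambda\cap A|/2$.

(b) If $A\not\supseteq\pi(V(J))$, then $d(A)\ge\min(3,|\Lambda\cap A|)$. Indeed, either $A$ splits $\pi(V(J))$ or $W(A)=0$.

**Step 3: separating the claws from the core.** Subdivide $J$ to a graph $\hat J$, extending $\pi$, so that every edge is drawn as a path of length at most 1. For $S\subseteq V(\hat J)$, let $G_S$ be $G^\circ$ without the edges used to draw $\hat J-S$.

An *$S$-flow* is a family of edge-disjoint paths in $G_S$ that start at distinct leaves in $\Lambda$, each ending at $\pi(v)$ for a specified $v\in V(\hat J)\setminus S$. Let $T$ be the multiset of the specified vertices. Call $S$ *absorbed* if it is small and some $S$-flow has $T(v)\ge e_{\hat J}(v,S)$ for all $v\notin S$. An absorbed set satisfies $|S\cap W|\le d_{\hat J}(S)\le3n$.

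The empty set is absorbed. Take a maximal absorbed set $S$. Augmenting paths do not decrease any $T(v)$, so we may take its witness to be a maximum $S$-flow.

*We claim that $T$ is 1-linked in $\hat J-S$.* Write $d'$ for cut sizes in $\hat J-S$. It suffices to prove $d'(A)\ge T(A)$ whenever $|A\cap W|\le\theta/2$. If this fails, choose such an $A$ minimising $d'(A)-T(A)$. For every $A'\subseteq A$,
$$d'(A')+T(A\setminus A')\ge d'(A).$$
By max-flow min-cut, some of the paths ending in $A$ can be extended edge-disjointly along the drawing so as to use all $d'(A)$ edges leaving $A$. Moreover $|A\cap W|\le d'(A)+d_{\hat J}(S)\le6n$, so $S\cup A$ is small. Thus $S\cup A$ is absorbed, a contradiction.

Let $U$ be the set of vertices reachable from unused leaves in the residual network of the flow. It avoids $\pi(V(\hat J)\setminus S)$. So it is small and has the same boundary in $G_S$ as in $G^\circ$. By (a), the flow has $|\Lambda\setminus U|+d(U)\ge3n/2$ paths.

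Now fix $y\in Y_1$. By (b), its three leaves have edge-disjoint paths to $\pi(V(\hat J)\setminus S)$. For a leaf in $U$, follow such a path through its first edge leaving $U$, and then follow the flow path using that edge. For a leaf outside $U$, follow its own flow path. Flow paths never enter $U$. So we obtain three edge-disjoint paths in $G_S$ to distinct members of $T$.

Identify the leaves back to the vertices of $Y_1$, and add a vertex $z$ with one edge to $\pi(v)$ for each member $v$ of $T$. We have verified the hypotheses of (T2) in this graph. It gives $Y_2\subseteq Y_1$ of size $\Omega(n)$, with three paths from each of its vertices to distinct members of $T$. These paths have no inner vertex in $Y_2$, and they are edge-disjoint from one another and from the drawing of $\hat J-S$.

Let $V_0$ be the image under $\pi$ of $(V(J)\setminus S)\cup T$. Cut the drawing of $\hat J-S$ and the new paths at all visits to $V_0$. Replace each piece with both ends in $V_0\cup Y_2$ by an edge. This defines $G_1\preceq G$ on $V_0\cup Y_2$.

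The ends of the new paths form a 1-linked multiset using only edges from the drawing. The ends of the legs are joined to them by edge-disjoint paths using only other edges. Hence the ends of the legs are 1-linked too, and $Y_2$ is a claw set. ∎

The next proof adapts the random splitting of Rao and Zhou [13] to graphs that also have vertices of low degree.

**Lemma 9.** If $G_1$ has at most $N$ vertices, with $N$ large, and has a claw set $Y$ of size $n$, then $\tau(G_1)+1\ge n/\log^{O(1)}N$.

*Proof.* Let $G_2=G_1-Y$, and let $\Omega$ be the multiset of the ends of the legs. "Small" refers to $\Omega$. Let $R=O(\log^2N)$, $R\ge2$, bound the number of rounds in (T4) for $t=3N$. With $C$ a large constant, put
$$c=2R+2,\qquad M=24R,\qquad p=\frac1{(100c)^2M},\qquad h=\lceil Cc^2p^{-1}\log N\rceil.$$
We may assume that $n$ exceeds a large fixed power of $\log N$.

Suppose a vertex $v$ lies in a small set $A\subseteq V(G_2)$ with $d_{G_1}(A)<d_{G_1}(v)$. For this $v$, choose $A$ with $d_{G_1}(A)$ minimum. By Menger's theorem, $v$ reaches all edges leaving $A$ by edge-disjoint paths. So contracting $A$ gives a strong immersion minor with the same claw set. We may therefore assume that no such $v$ exists.

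Call a vertex *high* if its degree in $G_1$ is at least $2h$, and *low* otherwise. A small set $A$ containing a high vertex has
$$2h\le d_{G_2}(A)+\Omega(A)\le2d_{G_2}(A).$$
Hence the set $B$ of high vertices is $h$-inseparable in $G_2$.

Suppose $G_2$ has fewer than $0.9|\Omega|$ edge-disjoint paths from distinct members of $\Omega$ to $B$. Then some set $A$ of low vertices has $\Omega(A)-d_{G_2}(A)>0.1|\Omega|$. By (1), $\operatorname{tw}(G_2)+1\ge0.3n/(4h)$, and we are done.

Otherwise at least $0.7n$ vertices of $Y$ have all three legs continued to $B$ by edge-disjoint, possibly trivial, paths. Stop these paths at their first high vertex and call them *feet*. Keep an even number, at least $n/2$, of these vertices of $Y$. The multiset $\Omega'$ of the ends of their feet is $\frac12$-linked in $G_2$, because at most $d_{G_2}(A)$ feet cross any cut $A$.

**Segments.** A *segment* is a path in $G_2$ between distinct high vertices with no high inner vertex. We build a graph $\Gamma$ on $B$ whose edges are segments, with repetitions allowed. First take the segments given by (T1) for $2G_2$ and $B$. Then play (T4) on $\Omega'$, route each matching using each edge at most twice, and add the segments of these paths.

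The graph $\Gamma$ is $h$-edge-connected, and $\Omega'$ is $\frac12$-linked in it. Each edge of $G_2$ lies in at most $c$ segments.

An *end* is an incidence of an edge of $G_2$ with a high vertex. At each end, give the segments using it distinct numbers in $\{1,\dots,c\}$. Each end independently draws a uniform number in $\{1,\dots,100c\}$. *Select* a segment if both its ends draw the numbers it was given there. Independently colour each segment uniformly with one of $M$ colours. Let $\Gamma_i$ consist of the selected segments of colour $i$.

Each segment lies in $\Gamma_i$ with probability $p$. The segments split into $2c$ families in which no two share an end, so these events are independent within each family. Consider a cut of size $d$ in $\Gamma$. By Chernoff's bound, the contribution of one family deviates from its mean by more than $pd/(6c)$ with probability at most $2\exp(-pd/(108c^2))$. By (T5) and the choice of $h$, with probability greater than $1/2$,
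$$\tfrac23p\,d_\Gamma(A)\le d_{\Gamma_i}(A)\le\tfrac43p\,d_\Gamma(A)\qquad\text{for all }i\text{ and }A.\tag{2}$$

A foot is *free* if it is trivial or its last end drew a number greater than $c$. By Markov's inequality, with probability at least $0.94$, at least half of the kept vertices have three free feet. Fix an outcome with both properties, and restrict $Y$ and $\Omega'$ to these vertices.

**Grouping.** We use the grouping technique of [14]. The graph $\Gamma_1$ is connected, and $\Omega'$ is $(1/g)$-linked in it for $g=3/p$. Partition $\Omega'$ into groups of sizes between $g$ and $3g$ that are spanned by edge-disjoint subtrees of a spanning tree. This is done by cutting off lowest branches with between $g$ and $2g$ members and adding the remainder to the last group.

Greedily choose $n'\ge|Y|/(18g)$ vertices of $Y$, with $n'$ a power of 2, so that no two have feet ending in the same group. Let $\Omega^*$ be the multiset of the ends of their feet.

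A cut of size $d$ in $\Gamma_1$ splits at most $d$ groups, and one of its sides contains at most $d$ whole groups. So $\Omega^*$ is $\frac16$-linked in $\Gamma_1$. By (2), it is 1-linked in the union of any 12 colours. We can therefore do the following $2R$ times, with fresh colours each time: perfectly match any two disjoint equal-sized sets of unused legs of the chosen vertices, using each selected segment at most once.

**An expander.** We build a graph $F$ on the $n'$ chosen vertices. Start with one-vertex trees. In each of $j=\lceil\log_2R\rceil$ rounds, bisect the set of trees, take one unused leg from each tree, and match the halves. Afterwards there are at least $n'/(2R)$ trees, each with $2^j+2\ge R$ unused legs.

Now play (T4) on the trees, using one leg per tree in each round. Contracting the trees gives a graph of maximum degree at most $R$ whose vertex set is $\frac12$-linked. By (1), $\operatorname{tw}(F)+1\ge n'/(8R^2)$.

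The edges of $F$ are walks in $G_1$. Together they use each edge at a high vertex at most once. Split off the high vertices along these walks, and delete them. This gives $G_3\preceq G_1$ on the low vertices, in which each vertex lies on at most $2h(c+1)$ of the walks.

In a tree decomposition of $G_3$, replace each vertex by the ends of the walks containing it. The result is a tree decomposition of $F$. Hence $\operatorname{tw}(F)+1\le4h(c+1)(\operatorname{tw}(G_3)+1)$, which proves the lemma. ∎

## 4. Highly inseparable sets are nearly thin

Fix an integer $k\ge2$ and put
$$\delta=1/400,\qquad\lambda=12/\delta,\qquad\beta=6\lambda^2k,\qquad K=8\beta/\delta.$$
Thus $K=O(k)$.

The first lemma combines a random retraction, as used for vertex sparsifiers [15], with a count of tight constraints, as in [16].

**Lemma 10.** Let $Q\ne\emptyset$ be $12k$-inseparable in $H$, and let $I\subseteq V(H)\setminus Q$. Suppose each $y\in I$ has positive degree and sends either (a) at least half of its edges to $Q$, or (b) at least $k$ edges to one vertex of $Q$. Then there is $Y\subseteq I$ with $|Y|\ge|I|/4-2|Q|$ such that $Q$ is $k$-inseparable in $H-Y$.

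*Proof.* Assume $|Q|\ge2$. After doubling $H$ and $k$ and applying (T1), we may assume $V(H)=Q\cup I$.

Define a random map $\sigma:V(H)\to Q$ that fixes $Q$. It sends a vertex of type (b) to its designated vertex. It sends any other vertex of $I$ along a uniformly random edge to $Q$. For an edge $e=uv$, define a weighted graph $w_e$ on $Q$ by giving each pair the probability that it equals $\{\sigma u,\sigma v\}$.

Let $F$ be the edge set of a maximum cut of $H$. It contains at least half of every cut, since otherwise their symmetric difference would be a larger cut. Let $I_1\subseteq I$ lie on one side of $F$, with $|I_1|\ge|I|/2$. For $y\in I_1$, let $w_y$ be the sum of $w_e$ over the edges of $F$ at $y$. Let $w_0$ be the sum over the other edges of $F$. Every cut of $w_0+\sum w_y$ has weight at least $6k$, because this holds for each outcome of $\sigma$.

Minimise $\sum x_y$ over $x\in[0,1]^{I_1}$, subject to every cut of $w_0+\sum x_yw_y$ having weight at least $3k$. The constant vector $\frac12$ is feasible. So an optimal vertex $x$ of this polytope has at most $|I_1|/2$ coordinates equal to 1.

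The tight cut constraints have full rank on the fractional coordinates of $x$. They are minimum cuts of $w_0+\sum x_yw_y$, whose support contains that of $w_y$ whenever $x_y>0$. By (T5), at most $2|Q|$ coordinates are fractional. So $Y=\{y:x_y=0\}$ has the required size.

Suppose a cut of $H-Y$ with $d<k$ edges splits $Q$. The expected number of edges of $H-Y$ whose images cross this cut is at least $3k$. Such an edge either crosses the cut itself or has an end that $\sigma$ moves across it. Vertices of type (b) are never moved across it. For $y$ of type (a), $d(y)$ times the probability of being moved is at most twice the number of $y$–$Q$ edges in the cut. So the expectation is at most $3d<3k$, a contradiction. ∎

In Lemmas 11–13, $G$ is $K$-edge-connected. We use the following terms.

- Two vertices are joined *heavily* if at least $2k$ edges join them. Edges between other pairs are *light*.
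- A *block* is a nonempty set that is connected in the simple graph of heavy pairs.
- A set $Y\ne V(G)$ is *removable* if $G-Y$ is $k$-edge-connected and each vertex of $Y$ sends at least $k$ edges to $G-Y$.

Subsets of removable sets are removable.

**Lemma 11.** Suppose $V(G)$ is partitioned into $q\ge1$ *centres*, each inducing a $k$-edge-connected graph, and $r$ further blocks. Suppose each of these blocks sends at least $2k$ edges to one centre, or at least half of its outgoing edges to centres. Then $G$ has a removable set of size at least $r/4-2q$.

*Proof.* Contract the parts and apply Lemma 10 to select at least $r/4-2q$ blocks. Every block sends at least $2k$ edges to centres.

From each selected block remove one vertex. If the block is not a singleton, choose a leaf of a heavy spanning tree that carries at most half of the block's edges to centres. What remains of it is a block with at least $k$ edges to centres. The centres remain $k$-inseparable, so the removed vertices form a removable set. ∎

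In a partition of $V(G)$ into blocks, call a block *rich* if at least $K$ light edges leave it.

**Lemma 12.** Suppose removable sets have size at most $m$. If a partition of $V(G)$ into $n$ blocks has at most $q_0$ blocks that are not rich, then $n\le\max(m,q_0)/\delta$.

*Proof.* Assume $q_0<\delta n$. We find a removable set of size at least $\delta n$.

Call a block *bushy* if it has a heavy spanning tree with at least $\lambda$ leaves. We claim that if two non-bushy blocks are joined by more than $\beta$ light edges, then one of them splits into at least $\lambda$ blocks, each sending at least $2k$ edges to the other.

To see this, root a heavy spanning tree of each block. Its degrees are below $\lambda$. Repeatedly cut off a lowest subtree incident with at least $2k$ of the joining light edges. Fewer than $2k\lambda$ of these edges meet that subtree outside its root. If we cut off at least $\lambda$ subtrees, add the remainder to the last one, and the claim holds. Otherwise fewer than $\lambda$ vertices of the block meet all but $2k\lambda^2$ of the joining light edges. If this happens in both blocks, there are at most $4k\lambda^2+2k\lambda^2=\beta$ such edges. This proves the claim.

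Take all bushy blocks and a maximal family of disjoint pairs as in the claim. Each of these objects splits into one centre and at least $\lambda$ blocks that each send at least $2k$ edges to it. If there are at least $\delta n$ objects, make all other blocks centres. Lemma 11 then gives a removable set of size at least $\lambda\delta n/4-2n=n$.

Otherwise call a block *normal* if it is rich and lies in no object. All but $3\delta n$ blocks are normal, and any two normal blocks are joined by at most $\beta$ light edges.

Contract the blocks and take a maximum cut. Let $I$ contain each normal block on the larger side independently with probability $\frac12$. Each member of $I$ sends at least half of its edges outside $I$, and $\mathbb E|I|\ge(1/4-3\delta/2)n$.

Call a normal block *poor* if it sends fewer than $K/4$ light edges to other blocks outside $I$. By Chebyshev's inequality, this has probability at most $4\beta/K\le\delta$.

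Split the blocks outside $I$ recursively along cuts of fewer than $k$ edges. This gives $q$ classes that each induce a $k$-edge-connected graph, with fewer than $kq$ edges between them. Consider a class of at most $1/\delta$ blocks, all normal and none poor. It sends at least $K/4-\beta/\delta\ge4k$ edges to other classes. So at most $q/2$ classes are of this kind, and
$$\mathbb Eq\le2(3\delta n+\delta n+\delta n)=10\delta n.$$
Thus $\mathbb E(|I|/4-2q)\ge\delta n$. Apply Lemma 11 with the classes as centres. ∎

A *strand* is a sequence of distinct vertices in which consecutive vertices are joined heavily.

**Lemma 13.** Suppose removable sets have size at most $m$, where $m\ge1$. After deleting $O(m)$ vertices, $G$ can be partitioned into $O(m)$ strands, each of which is $O(k)$-thin in its own order and sends $O(k)$ edges to the other strands.

*Proof.* The graph of heavy pairs has $O(m)$ components. Indeed, if it has more than one, they are all rich, and Lemma 12 applies.

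Extend a maximal family of disjoint heavy copies of $K_{1,3}$ to a spanning forest with these same components. Apply Lemma 11 to the leaves of its components of order at least 3, with the rest of each component as a centre. This shows that the forest has $O(m)$ leaves. So there are $O(m)$ copies of $K_{1,3}$, and deleting their vertices leaves $O(m)$ heavy paths and cycles. Delete one vertex of each cycle. We now have $O(m)$ strands, and all remaining heavy pairs are consecutive on a strand.

Cut each strand greedily, from its start, into minimal intervals that are not $K$-thin in their order, and one remainder. Each such interval splits into two blocks joined by more than $K$ light edges. Apply Lemma 12 to these blocks, the remainders, and the deleted vertices as singletons. It shows that there are $O(m)$ intervals. Delete their last vertices. We now have $O(m)$ strands, each $K$-thin.

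Finally, cut each of these greedily into minimal intervals sending at least $K$ edges to other strands, and one remainder. Lemma 12 again bounds the number of intervals by $O(m)$. Delete their last vertices. Each resulting strand sends fewer than $K$ edges outside its old strand. It sends at most $2K$ edges to the other pieces of its old strand, since these edges jump over a deleted vertex at one of its ends. ∎

**Proposition 14.** Let $G$ be any graph with $2f(G)<k$, and let $B$ be $K$-inseparable in $G$. Then $G[B]-X$ is $O(k\log^2k)$-thin for some set $X$ of $O(k\log^2k)$ vertices.

*Proof.* Apply (T1) to $2G$ and $B$. By (F1) and (F2), removable sets of the resulting graph have size below $k$. Apply Lemma 13, put the deleted vertices into $X$, and call the $O(k)$ strands *clusters*.

An edge of $G$ between distinct clusters is *live*, and its ends are *ports*. Fix constants $C_2\gg C_1\gg1$, and put $\Delta_j=C_1jk$. We maintain the following at the start of round $j=1,2,\dots$.

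1. There is a $K$-edge-connected graph $G'\preceq2G$ with even degrees on the union of the clusters. It contains the live edges, and each cluster induces a $k$-edge-connected graph in it.
2. Each cluster meets at most $\Delta_j$ live edges and induces a $j\Delta_j$-thin graph in $G$.
3. The vertices of $B\setminus X$ outside the clusters form $j\Delta_j$-thin components of $G[B]-X$.

These hold for $j=1$ after splitting off $X$.

Let $n$ be the number of clusters at the start of round $j$. If $n\le C_2j$, stop. Otherwise put $p=\lceil C_2jk/n\rceil$. While some cluster has fewer than $p$ ports, retire it: add its ports to $X$, and split off all its vertices in $G'$. This adds at most $C_2jk$ vertices to $X$. If at least $n/2$ clusters are retired, end the round.

Otherwise contract the remaining clusters in $G'$ to obtain $\Gamma$. Let $Y$ be removable in $\Gamma$, and delete a uniformly random subset of $Y$. The other clusters together induce a $k$-edge-connected subgraph of $G'$. Each port of a cluster in $Y$ becomes a neighbour of this subgraph with probability at least $1/4$. So (F2) gives $p|Y|/4<k$.

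We can therefore apply Lemma 13 to $\Gamma$ with $m=4n/(C_2j)$. Call the $O(m)$ clusters that it deletes *exceptional*; they remain clusters. They meet $O(m\Delta_j)=O(C_1nk/C_2)$ live edges. So only $O(C_1n/C_2)$ clusters send more than $k$ live edges to exceptional clusters. For large $C_2$, the strands of $\Gamma$ contain at least $n/10$ disjoint triples of consecutive clusters avoiding these.

A cluster in such a triple has only $O(k)$ live edges besides those to its predecessor and successor on its strand. The implied constant is absolute.

Consider a triple $A_1,A_2,A_3$, with predecessor $A_0$ and successor $A_4$. Let $x_i$ count the live $A_i$–$A_{i+1}$ edges, with $x_i=0$ if one of the two clusters does not exist. Since $x_0+x_1\le\Delta_j$ and $x_2+x_3\le\Delta_j$, one of $x_0+x_2$ and $x_1+x_3$ is at most $\Delta_j$. Merge $A_1$ with $A_2$ in the first case, and $A_2$ with $A_3$ in the second.

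The new cluster meets at most $\Delta_j+O(k)\le\Delta_{j+1}$ live edges. It is $k$-edge-connected in $G'$. Concatenating the two enumerations shows that it is $(j+1)\Delta_j$-thin in $G$. Do this in every triple, and end the round.

Each round reduces the number of clusters by at least a tenth. So we stop with $j=O(\log k)$ and $|X|=O(k\log^2k)$. At that point at most $C_2j\Delta_j=O(k\log^2k)$ live edges remain. Concatenate all the enumerations. ∎

## 5. The decomposition

Given $\kappa\ge2$, put
$$b=\lceil C\kappa\log^2\kappa\rceil,\qquad\eta=\frac1{10\ln(1+2b)},\qquad\varepsilon=\eta/6,\qquad k=\lceil3\kappa/\varepsilon^2\rceil.$$
Define $K$ as in Section 4. Choose the constant $C$ so large that $b\ge160K$. "Solid" now means $(\varepsilon,b)$-solid.

We use a potential in the style of Chuzhoy and Li [17]:
$$\varphi(t)=\int_0^t\bigl(1+\eta\ln(1+\min(x,2b))\bigr)\,dx.$$
It is convex, and $1\le\varphi'\le1.1$.

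Suppose $(P_1,P_2)$ shows that $P$ is not solid. Put $o_i=e(P_i,V\setminus P)$ and $o=\min(o_1,o_2,b)\ge1$. Then
$$\varphi(o_1+o_2)-\varphi(o_1)-\varphi(o_2)\ge\int_0^o\bigl(\varphi'(o+x)-\varphi'(x)\bigr)\,dx\ge\eta o\ln\tfrac32>2.2\,e(P_1,P_2).$$
Consequently
$$\varphi(d(P_1))+\varphi(d(P_2))<\varphi(d(P)),\qquad d(P_1),d(P_2)\le d(P).\tag{3}$$

**Lemma 15.** Let $f(G)\le\kappa$, and let $\mu$ be a nonnegative vertex weighting of total weight $b+1$. Call $P$ *admissible* if $d(P)+\mu(P)\le b$. Then $V(G)$ has a partition into singletons and admissible sets whose contraction is almost $O(\kappa\log^4\kappa)$-thin.

*Proof.* Choose a partition into singletons and admissible sets that minimises $\sum\varphi(d(P))$. Its parts are solid by (3). Let $G'$ be the contraction. By Lemma 6, $f(G')\le\kappa/\varepsilon$.

We identify subsets of $V(G')$ with unions of parts, and write $\operatorname{vol}(S)=\sum_{v\in S}d_{G'}(v)$. Minimality gives, for every admissible $S\subseteq V(G')$,
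$$\operatorname{vol}(S)\le\sum_{v\in S}\varphi(d(v))\le\varphi(d(S))\le1.1\,d(S).\tag{4}$$
Every cut has a side of $\mu$-weight at most $(b+1)/2$. Hence:

$(*)$ A cut of $G'$ of size $d<b/3$ has an admissible side, and this side has volume at most $1.1d$.

Let $B$ be the set of vertices of degree at least $2K$ in $G'$, and let $Z=V(G')\setminus B$. By $(*)$, $B$ is $K$-inseparable.

**Claim.** $\operatorname{vol}(Z)=O(kb)$.

Assume $\operatorname{vol}(Z)\ge800b$. First, $e(y,v)\le d(v)/4$ for all $y\in Z$ and $v\ne y$. Otherwise $d(v)<8K$, so $\{y,v\}$ is admissible by $(*)$. Also $d(\{y,v\})<d(y)+d(v)/2$, which contradicts the middle inequality of (4).

Let $I_0$ contain each vertex of $Z$ independently with probability $1/200$, and put $U=\operatorname{vol}(I_0)$. Call an incidence of a vertex $y\in I_0$ with an edge $yv$ *bad* if $v\in I_0$ or if $v$ sends at least half of its edges to $I_0$. Given $y\in I_0$, Markov's inequality and the previous paragraph bound the probability of this by $1/200+4/200=1/40$.

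So $U$ minus 20 times the number of bad incidences has expectation at least $\operatorname{vol}(Z)/400$. Fix $I_0$ with $U\ge\operatorname{vol}(Z)/400\ge2b$ and with at most $U/20$ bad incidences.

Partition $R=V(G')\setminus I_0$ into arbitrary pieces so as to minimise $\sum\varphi(d_{G'}(P))$. Subject to this, use as many pieces as possible. The pieces are solid in $G'$ by (3). Call a piece a *hub* if $d(P)\ge b/3$. Any other piece is admissible by $(*)$, since its complement contains $I_0$, and is then a singleton by (4).

Comparison with the one-piece partition gives $\sum d(P)\le1.1\,d(R)$, and $d(R)\le U$. So there are at most $3.3U/b$ hubs, and
$$\sum_Pe(P,R\setminus P)\le0.1U.$$
Hence at most $0.1U$ incidences that are not bad lead to non-hub pieces. In total, at most $0.15U$ incidences do not lead to hubs.

Let $I$ consist of the non-isolated vertices of $I_0$ that send at least half of their edges to hubs. Then $\operatorname{vol}(I)\ge0.7U$, and so $|I|\ge U/(3K)$.

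Contract the hubs to obtain $G''$. They form a $12k$-inseparable set by $(*)$, and $f(G'')\le\kappa/\varepsilon^2<k$ by Lemma 6. Lemma 10 and (F2) give
$$k>\frac U{12K}-\frac{6.6U}b\ge\frac U{24K}.$$
This proves the claim.

At most four vertices of $Z$ have $\mu$-weight above $b/4$. Every other $v\in Z$ has $d(v)+\mu(v)\le b/2$. By the claim, we can greedily pack these other vertices into $O(k)$ admissible groups. Contract the groups. The resulting graph has $O(k)$ vertices outside $B$, each of degree at most $b$.

By (F2), each vertex of $B$ has fewer than $k$ neighbours. Apply Proposition 14 to $G'$ and $B$. Deleting its set $X$ and the vertices outside $B$ shows that the graph is almost $O(b+k\log^2k)$-thin, as required. ∎

**Proposition 16.** If $f(G)\le\kappa$, then $G$ has a tree-cut decomposition of adhesion $O(\kappa\log^2\kappa)$ whose torsos are almost $O(\kappa\log^4\kappa)$-thin.

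*Proof.* We recursively decompose nonempty sets $P$ with $d_G(P)\le b$, starting with $V(G)$. Choose weights $\mu(v)\ge e(v,V\setminus P)$ on $P$ with total $b+1$, and apply Lemma 15 to $G[P]$.

The node for $P$ holds the singleton parts. Every other part $P'$ is admissible, so $P'\ne P$ and $d_G(P')\le b$. We give it a child node. The torso at $P$ is the contracted graph of Lemma 15 with at most one further vertex, of degree at most $b$. ∎

**Proof of Theorem 1.** By Lemma 5, we may assume that $G$ is 3-edge-connected. Then the torsos in Proposition 16 equal their 3-centres. Apply Propositions 7 and 16. ∎

**Proof of Theorem 3.** Again assume that $G$ is 3-edge-connected. Form $G^+$ by joining a new vertex $v^+$ to each vertex $v$ by three parallel edges.

Let $H\preceq G^+$. Identifying $v$ with $v^+$ gives a graph weakly immersed in $G$, each of whose vertices represents at most two vertices of $H$. So $\tau(G^+)\le2\tau_w(G)+1$. By Proposition 7, $\kappa=\max(2,f(G^+))$ is $\tilde O(\tau_w(G))$.

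Run the proof of Proposition 16 on $G$ with this $\kappa$. We claim that $|B|<k$ in each application of Lemma 15. Otherwise choose $k$ parts in $B$. In each, attach a pendant edge at a vertex incident with an edge leaving that part. The resulting graph is a subgraph of $G^+$, and the parts remain $(\varepsilon/2,b)$-solid. Lemma 6 and (F2) then give $f(G^+)\ge\varepsilon k/2>\kappa$, a contradiction.

So every torso has $O(k)$ vertices, and the adhesion is at most $b$. ∎

## 6. Sharpness

**Lemma 17.** Let $a\ge3$ and $L\ge r>4a$. If $\alpha(G)\le a$ and $W_{r,L}\preceq G$, then $rL=O(a^4)$.

*Proof.* A cut of the wall with at most $c<r$ edges has a side with at most $2c^2$ vertices. Indeed, all uncut rows and vertical paths lie on one side, and at most $c$ of each kind are cut.

Let $Z$ be the set of degree-3 vertices of the wall, identified with their branch vertices. It is 3-inseparable and has $\Theta(rL)$ elements. We may assume $|Z|>66a^2$.

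Take a decomposition witnessing $\alpha(G)\le a$. Orient each tree edge away from a side holding at most $2a^2$ branch vertices, and consider the torso at a sink. Each of its vertices represents at most $2a^2$ members of $Z$. Call such a vertex *marked* if it represents at least one. The marked vertices are 3-inseparable. So they survive in the 3-centre, as do edge-disjoint paths between them.

Let $X$ be the deleted set in the definition of almost $a$-thin. Removing its neighbours from the enumeration leaves at most $a^2+1$ intervals. Suppose one of these represents more than $32a^2$ members of $Z$. A minimal subinterval $I$ with this property represents at most $34a^2$ members, and its ends $u,v$ are marked.

By the first paragraph and Menger's theorem, the wall has more than $4a$ edge-disjoint paths from these members to the rest of $Z$. Consider their images in the 3-centre. At most $a$ of them meet $u$, because $u$ is either peripheral, of degree at most $a$, or a branch vertex of a strong immersion. The same holds for $v$. Each of the others leaves $I$ by an edge jumping over $u$ or $v$, and there are at most $2a$ such edges. This is a contradiction.

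Therefore $|Z|\le32a^2(a^2+1)+2a^2(a^2+a)$. ∎

**Proof of Theorem 4.**

(1) Let $G=W_{r,L}$ with $L$ sufficiently large. As $G$ is subcubic, $\tau(G)=\operatorname{tw}(G)\le r$. Lemma 17 gives $\alpha(G)\ge r/4$.

(2) Take a star with $t=2\ell^2-4$ leaves, and give each edge multiplicity $t$. It has fewer vertices than $W_\ell$. A decomposition of adhesion $a<t$ holds all its vertices at one node. The centre has more than $a$ neighbours, so it cannot be deleted. An $a$-thin star has at most $2a+2$ leaves. Hence $t\le3a+2$.

(3) The upper bound is Lemma 17 with $r=L$. For the lower bound, cut $W_{q^2}$ into $q^2$ rectangles of $q$ rows and $2q$ columns. Give each rectangle a new *gate* vertex. Replace each edge between two rectangles by two edges, one from each end to the gate of its rectangle. Each rectangle with its gate is $O(q)$-thin.

Add $q$ further vertices, pairwise adjacent, and join each to its own $q$ gates. Give these edges very large multiplicity. The resulting graph strongly immerses $W_{q^2}$. Deleting the $q$ further vertices, each of which has fewer than $2q$ neighbours, shows that it is almost $O(q)$-thin. So the one-node decomposition gives $\alpha(G)=O(q)$. ∎
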